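\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bbm}
\usepackage{amsthm}

\newcommand{\id}{\mathbbm{1}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\HD}{H_{\mathrm{D}}}
\newcommand{\HM}{H_{\mathrm{M}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}{Definition}

\begin{document}

\title{Quantum state spaces and all Tsirelson bounds from a Generalised Data Processing Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dahlsten, Lercher and Renner showed that a probabilistic theory respects Tsirelson's bound if its decomposition entropy, or its measurement entropy, obeys the data processing inequality. We determine which theories these are, in the same finite-dimensional and locally tomographic framework. The decomposition entropy obeys the inequality if and only if all state spaces, including those of composite systems, are those of complex quantum theory with superselection rules. Strong subadditivity alone forces this conclusion. If all measurements are allowed, the same characterisation holds for the measurement entropy, and there the Holevo bound alone suffices. In either case every Bell inequality, for any number of parties, settings and outcomes, obeys its quantum bound. Information causality is known to be too weak to imply this.
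\end{abstract}

\maketitle

{\em \bf Introduction.---}Quantum correlations violate Bell inequalities~\cite{Bell}, but by less than the absence of signalling would permit~\cite{PR}. For the CHSH inequality the limit is Tsirelson's bound~\cite{Tsirelson}, and every other Bell inequality has a quantum bound of its own. One would like a single information-theoretic principle that accounts for all of them.

The most successful candidate has been information causality~\cite{IC}. Recent work shows that a generalised form of it recovers all quantum correlators in the simplest Bell scenario~\cite{GM}. It also excludes some almost-quantum correlations~\cite{BB}, and some correlations at every finite level of the Navascu\'es--Pironio--Ac\'in hierarchy~\cite{CP}. However, Pompili and Weilenmann have found non-quantum bipartite correlations that satisfy all its known formulations~\cite{PW}. With three or more parties, every principle that only tests bipartite correlations falls short~\cite{Gallego}.

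Information causality in turn follows from properties of entropy~\cite{IC,Barnum,AS,DLR}. Two generalisations of the von Neumann entropy are available in any convex theory, the measurement entropy and the decomposition entropy~\cite{SW,Barnum,KNI}. Dahlsten, Lercher and Renner~\cite{DLR} proved that the Data Processing Inequality (DPI) for either one implies information causality, and hence Tsirelson's bound. They asked whether DPI admits non-quantum states, and what must be added to it to obtain quantum theory.

Here we answer these questions by applying DPI directly to the geometry of the state space. For the decomposition entropy nothing needs to be added: DPI holds exactly when the state spaces are quantum. For the measurement entropy it is enough to add that all measurements are allowed, and some addition is necessary.

The paper is organised as follows. We recall the framework and say what it means for a theory to have quantum state spaces. Next come the two entropies, DPI, and two special cases of DPI. We then state the main theorem, outline its proof and compare it with earlier work. The full proof is in the appendix.

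{\em \bf Convex probabilistic theories.---}Our framework is that of~\cite{DLR,Barrett}, written without coordinates. A system $A$ has a finite-dimensional real vector space $V_A$ and a linear normalisation functional $u_A$. Its normalised states form a compact convex set $\St_A$ which lies in the hyperplane $u_A=1$ and spans $V_A$. Extreme points of $\St_A$ are called {\em pure}. The non-negative multiples of states form the cone $V_A^+$.

An {\em effect} is a linear functional with values in $[0,1]$ on $\St_A$. A {\em measurement} $e=(e_i)$ is a finite family of effects with sum $u_A$. A theory specifies which linear transformations are allowed, and a measurement counts as a transformation into a classical system. We call the theory {\em unrestricted} if every measurement is allowed. Classical theory, quantum theory and box-world are unrestricted. We assume this property only where we say so.

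Any finite list of systems, possibly with repetitions, forms a system, whose states do not depend on the ordering or bracketing. As in~\cite{DLR}, joint states are determined by local statistics, so $V_{AB}=V_A\otimes V_B$ and $u_{AB}=u_A\otimes u_B$. This is {\em local tomography}. Products of states are states, and systems may be added and removed. An allowed transformation maps states to states also when applied to part of a larger system.

The theory contains classical systems of every size, including the trivial one. Conditioning on a classical system $X$ leaves a valid state. Writing $[i]$ for the pure states of $X$, the cone of $XA$ therefore consists of the vectors $\sum_i[i]\otimes x_i$ with $x_i\in V_A^+$.

{\em \bf Quantum state spaces and Tsirelson bounds.---}We allow superselection rules, since classical systems must be included.

\begin{defin}[Quantum state spaces]
\label{def:quantum}
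A theory has quantum state spaces if for each system $A$ there are a finite direct sum $\mathfrak{M}_A$ of complex matrix algebras and a linear isomorphism $\theta_A$ from $V_A$ onto its Hermitian part, with the following property. For all $n\geq1$ and all systems $A_1,\dots,A_n$, the map $\theta_{A_1}\otimes\dots\otimes\theta_{A_n}$ takes $\St_{A_1\dots A_n}$ onto the set of all density matrices in $\mathfrak{M}_{A_1}\otimes\dots\otimes\mathfrak{M}_{A_n}$.
\end{defin}

In such a theory every measurement is a POVM. Every Bell experiment thus has probabilities
\begin{equation}
\label{eq:born}
p(a_1\dots a_n|x_1\dots x_n)=\tr\Big(\rho\bigotimes_k E^{(k)}_{a_k|x_k}\Big),
\end{equation}
and the quantum bound of every Bell inequality is respected.

{\em \bf General entropy definitions.---}Let $\eta(t)=-t\ln t$, with $\eta(0)=0$. For a measurement $e$ put $H_e(x)=\sum_i\eta(e_i(x))$. An allowed measurement is {\em fine-grained} if its only allowed refinements split effects into multiples of themselves. In an unrestricted theory this means that its non-zero effects lie on extreme rays of the cone of positive functionals.

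\begin{defin}[Entropies~\cite{SW,Barnum,KNI}]
The decomposition entropy and the measurement entropy of $x\in V_A^+$ are
\begin{align*}
\HD(x)&=\inf\Big\{\sum_i\eta(p_i):\ x=\sum_ip_i\psi_i\Big\},\\
\HM(x)&=\inf\{H_e(x):\ e\text{ fine-grained}\},
\end{align*}
where the sums are finite, $p_i\geq0$, and the $\psi_i$ are pure.
\end{defin}

Both equal the von Neumann entropy in quantum theory. For either choice of $H$ we set $H(A|B)=H(AB)-H(B)$.

{\em \bf Data processing inequality.---}We use the formulation of~\cite{SW,DLR}.

\begin{defin}[DPI]
An entropy $H$ obeys DPI if $H(A|B)\leq H(A|B')$ for every state of $AB$ and every allowed normalisation-preserving transformation $B\to B'$.
\end{defin}

Two special cases matter here. When the transformation removes a subsystem, DPI becomes {\em strong subadditivity} (SSA), $H(A|BC)\leq H(A|B)$. When $A$ is classical and the transformation is a measurement of $B$, it becomes the {\em Holevo bound}.

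{\em \bf Main result.---}For the appropriate entropy, each special case already determines the state spaces.

\begin{thm}
\label{thm:main}
For any general probabilistic theory the following are equivalent:
\begin{enumerate}
\item[(a)] the theory has quantum state spaces;
\item[(b)] $\HD$ obeys DPI;
\item[(c)] $\HD$ obeys SSA.
\end{enumerate}
For an unrestricted theory they are also equivalent to:
\begin{enumerate}
\item[(d)] $\HM$ obeys DPI;
\item[(e)] $\HM$ obeys the Holevo bound.
\end{enumerate}
In each case all Bell correlations, for any number of parties, have the quantum form~\eqref{eq:born}.
\end{thm}

\begin{proof}[Outline of proof]
The substance is that (c) and (e) each imply (a). The appendix proves this in three steps.

(i) We apply the inequality to one system together with classical registers. This yields a spectral theorem. There is a vector $\id$ such that every vector can be written as $x=\sum_i\lambda_i\psi_i$, where the states $\psi_i$ sum to $\id$ and the entropy of their mixtures is the Shannon entropy of the weights.

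(ii) We expand the inequality at $\id+tx$ in powers of $t$. At second order it gives one half of the parallelogram law for $\sum_i\lambda_i^2$, and that half implies the other. The second-order terms therefore cancel. Since $t$ can have either sign, the third-order inequality is then an equality, and it makes $\sum_i\lambda_i^3$ a cubic form. The two forms define a Euclidean Jordan algebra.

(iii) The mutual information is minimal at product states, which gives $\ln(x\otimes y)=\ln x\otimes\id+\id\otimes\ln y$. This identity fixes enough of the product on a composite system to force complex matrices and the usual tensor product.
\end{proof}

{\em \bf Discussion.---}For the decomposition entropy, Theorem~\ref{thm:main} weakens the hypothesis of~\cite{DLR} from DPI to SSA, and strengthens the conclusion from one Bell bound to the full state spaces. Being an equivalence, it identifies everything that DPI implies for this entropy. It also shows that SSA implies DPI here, although no dilation theorem is assumed. The non-quantum correlations of~\cite{PW} are excluded. There is no conflict with~\cite{Gallego}, because DPI constrains the state spaces and not only the observed bipartite correlations.

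DPI also forces non-locality to be present. If one system is non-classical, its copies contain matrix algebras of arbitrarily large size, with all their entangled states. An unrestricted theory obeying DPI for either entropy is therefore classical, or has exactly the finite-dimensional quantum correlations.

Barnum et al.~\cite{Barnum} derived information causality from three assumptions: $\HM=\HD$, SSA and the Holevo bound. In the present framework the first two already give quantum state spaces, and so does the third alone if the theory is unrestricted. Harremo\"es proposed that information-theoretic conditions should lead to Jordan algebras~\cite{Har16}. He proved that a state space of rank two with a strict, monotone Bregman divergence is a ball~\cite{Har17}. Theorem~\ref{thm:jordan} in the appendix reaches Jordan algebras in every rank, though for the two standard entropies and not for arbitrary divergences.

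The closest work is that of Arai, Ono and Umekawa~\cite{AOU}. They consider unrestricted theories and introduce a new entropy, based on what they call intersubjective observables. They assume that it attains the logarithm of the information capacity, and that it has a third-order Taylor expansion at its maximum. From this they obtain a Euclidean Jordan algebra, and complex quantum theory when the assumptions hold for two copies of a system. They point out that their characterisation fails for $\HM$. The construction of an inner product and a Jordan product from the second- and third-order terms, which ends our step (ii), appears in their work. The new point here is that the spectral theorem and the existence of the Taylor expansion are both {\em consequences} of data processing, for the standard entropies. For $\HD$ we moreover assume nothing about which measurements are allowed.

Unlike the reconstructions in~\cite{Hardy,MM,CDP}, ours has no postulate on reversible transformations or purification. Streltsov~\cite{Streltsov} shows, without local tomography, that information causality and the statistics of one network experiment force a theory to {\em contain} quantum theory. Our result is complementary, since it excludes anything beyond quantum theory.

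Two hypotheses cannot be omitted. Without local tomography, real quantum theory would be a counterexample. For the role of unrestricted measurements in (d) and (e), take qubits and classical systems with only the fully separable states. Allow all quantum operations that preserve full separability, also when applied to part of a system. These include every POVM that consumes the measured systems. Hence $\HM$ is the von Neumann entropy and obeys DPI, but there are no entangled states and (a) fails.

The correlations in this example are still quantum. We have not determined whether DPI can coexist with non-quantum correlations for $\HM$ in a restricted theory, or for the arbitrary entropy measures that are also considered in~\cite{DLR,AS}.

\appendix

\section{Proof of main theorem}

The main theorem rests on a statement about a single system, Theorem~\ref{thm:jordan}, which does not use local tomography. We prove that first and then turn to composite systems.

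We drop the system label for now. Both entropies are non-negative on $\St$ and satisfy
\begin{equation}
\label{eq:scale}
H(tx)=tH(x)+\eta(t)u(x)\qquad(t\geq0,\ x\in V^+).
\end{equation}
It follows that $H-H_e$ and
\begin{equation*}
J(x_1,\dots,x_k):=\sum_iH(x_i)-H\Big(\sum_ix_i\Big)
\end{equation*}
are homogeneous of degree one. For such functions superadditivity and concavity are the same thing. Three properties will be used.

\begin{defin}[CONC]
$H$ is concave on $V^+$.
\end{defin}

\begin{defin}[JOINT]
For every $k$, the function $J$ is superadditive on $(V^+)^k$.
\end{defin}

\begin{defin}[HOL]
For every measurement $e$, the function $H-H_e$ is superadditive on $V^+$.
\end{defin}

HOL implies CONC because $H_e$ is concave.

A {\em Euclidean Jordan algebra} is a finite-dimensional real inner product space with a commutative bilinear product $\circ$ and a unit $\id$, such that each operator $L_x:y\mapsto x\circ y$ is symmetric and commutes with $L_{x\circ x}$. A {\em Jordan frame} is a family of primitive idempotents with sum $\id$ and pairwise products zero. Each element has the form $x=\sum_i\lambda_i\psi_i$ for a Jordan frame. The eigenvalues $\lambda_i$ are unique, and so is the frame if they are distinct~\cite{FK}. The trace and functions of $x$ are defined through the eigenvalues.

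\begin{thm}
\label{thm:jordan}
Suppose that $H=\HD$ satisfies CONC and JOINT, or that all measurements are allowed and $H=\HM$ satisfies HOL. Then $V$ is a Euclidean Jordan algebra with inner product $\tr(x\circ y)$, in which $V^+$ is the cone of squares, $u=\tr$ and $H(x)=\tr\eta(x)$.
\end{thm}

We first connect these hypotheses with those of Theorem~\ref{thm:main}.

\begin{lem}
\label{lem:reduce}
Condition (c) implies CONC and JOINT for $\HD$ on every system. In an unrestricted theory, condition (e) implies HOL for $\HM$ on every system.
\end{lem}

\begin{proof}
Let $X$ be classical. Each pure state of $XA$ is supported on one value of $X$, and so is each extreme positive functional. The infima defining the entropies therefore split:
\begin{equation}
\label{eq:cq}
H\Big(\sum_i[i]\otimes x_i\Big)=\sum_iH(x_i).
\end{equation}
By homogeneity we may ignore normalisation below. Let $R$ be a classical bit. On the state $[1]\otimes x+[2]\otimes y$ of $RA$, the Holevo bound for $e$ reads
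\begin{multline*}
H(x)+H(y)-H(x+y)\\ \leq H_e(x)+H_e(y)-H_e(x+y).
\end{multline*}
This is HOL.

SSA with a trivial conditioning system gives $H(R|A)\leq H(R)$. This is the same inequality for the one-outcome measurement $e=(u)$, and it implies CONC. Finally, on the state $\sum_i([1]\otimes[i]\otimes x_i+[2]\otimes[i]\otimes y_i)$, the inequality $H(R|XA)\leq H(R|A)$ rearranges by~\eqref{eq:cq} to $J(\vec x)+J(\vec y)\leq J(\vec x+\vec y)$.
\end{proof}

Call a tuple $(\psi_1,\dots,\psi_k)$ of normalised states {\em orthogonal} if
\begin{equation*}
H\Big(\sum_ip_i\psi_i\Big)=\sum_i\eta(p_i)\quad\text{for all }p_i\geq0.
\end{equation*}
Call $H$ {\em spectral} if there is a vector $\id\in V^+$ such that every $x\in V$ lies in the span of an orthogonal tuple with sum $\id$. We call these tuples {\em frames}. Each has $u(\id)$ elements. A frame is {\em measurable} if some measurement satisfies $e_i(\psi_j)=\delta_{ij}$.

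We will also use the midpoint concavity defect
\begin{align*}
\Phi(x,y)&:=2H\big(\tfrac{x+y}{2}\big)-H(x)-H(y)\\
&\phantom{:}=u(x+y)\ln2-J(x,y).
\end{align*}
Under CONC and JOINT it is non-negative, homogeneous and subadditive, hence convex. Since $\Phi(z,z)=0$, we then have
\begin{equation}
\label{eq:mono}
0\leq\Phi(x+z,y+z)\leq\Phi(x,y)\quad(x,y,z\in V^+).
\end{equation}

\begin{lem}
\label{lem:rigid}
Let $H:V^+\to\mathbb{R}$ be any spectral function satisfying~\eqref{eq:scale} and CONC. Assume either (A) JOINT, or (B) HOL and that every vector lies in the span of a measurable frame. Then the conclusion of Theorem~\ref{thm:jordan} holds, and every frame is a Jordan frame.
\end{lem}

\begin{proof}
{\em Positivity.} Let $x=\sum_i\lambda_i\psi_i$ for a frame. We claim that $x\in V^+$ only if all $\lambda_i\geq0$. For $x\in V^+$ the function $t\mapsto H((1-t)\id+tx)$ is finite and concave on $[0,1]$. It equals $\sum_i\eta(1-t+t\lambda_i)$ until one of the arguments reaches zero. If some $\lambda_i<0$, this happens at a point of $(0,1)$, and the left derivative there is $-\infty$. That is impossible at an interior point.

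Since $\id+tx\in V^+$ for every $x\in V$ and small $t$, the vector $\id$ is interior to $V^+$. Moreover $\max_i|\lambda_i|=\min\{c:c\id\pm x\in V^+\}$ is a norm $\|x\|$.

{\em Expansion.} Put $Q_k(x)=\sum_i\lambda_i^k$ for $k=2,3$. For $\|tx\|\leq1/2$, Taylor's formula for $\eta$ gives
\begin{multline*}
H(\id+tx)=-tu(x)-\tfrac{t^2}{2}Q_2(x)\\+\tfrac{t^3}{6}Q_3(x)+O(t^4\|x\|^4).
\end{multline*}
Thus $Q_2$ and $Q_3$ do not depend on the frame. They are continuous, because the concave function $H$ is continuous near $\id$ and the error is uniform. We have to show that they are polynomials.

Write $\Delta_vf(x)=f(x+v)+f(x-v)-2f(x)$ and
\begin{equation*}
\Phi_t(x,v)=\Phi\big(\id+t(x+v),\id+t(x-v)\big).
\end{equation*}
For small $t$ of either sign,
\begin{equation}
\label{eq:expand}
\Phi_t(x,v)=\tfrac{t^2}{2}\Delta_vQ_2(x)-\tfrac{t^3}{6}\Delta_vQ_3(x)+O(t^4).
\end{equation}
In case (B), write $v=\sum_j\mu_j\varphi_j$ for a frame with measurement $f$, so that $f_j(\id)=1$ and $f_j(v)=\mu_j$. As $H-H_f$ is concave, $\Phi_t$ is at least the corresponding defect of $H_f$:
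\begin{equation}
\label{eq:holexp}
\Phi_t(x,v)\geq t^2Q_2(v)-t^3\sum_j\mu_j^2f_j(x)+O(t^4).
\end{equation}

{\em Second order.} In both cases
\begin{equation}
\label{eq:para}
Q_2(x+v)+Q_2(x-v)\geq2Q_2(x)+2Q_2(v).
\end{equation}
In case (B) this follows from~\eqref{eq:expand} and~\eqref{eq:holexp}. In case (A), $\Phi_t$ is convex in $x$, hence so is $\Delta_vQ_2$. The latter is even, so it is minimal at $x=0$, where it equals $2Q_2(v)$.

Applying~\eqref{eq:para} to the pair $(x+v,x-v)$ gives the reverse inequality. So $Q_2$ is continuous, positive definite and satisfies the parallelogram law. Hence $Q_2(x)=\langle x,x\rangle$ for an inner product~\cite{JvN}. The leading term of~\eqref{eq:expand} is thus $t^2Q_2(v)$, independent of $x$.

{\em Third order.} We claim that $\Delta_vQ_3$ is linear, and non-negative on $V^+$. In case (B), comparing~\eqref{eq:expand} and~\eqref{eq:holexp} for both signs of $t$ gives $\Delta_vQ_3=6\sum_j\mu_j^2f_j$, which has both properties.

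In case (A), convexity of $\Phi_t$ for both signs of $t$ shows that $\Delta_vQ_3$ is both concave and convex. It vanishes at $0$, so it is linear. For $x\in V^+$ and $t>0$, Eq.~\eqref{eq:mono} gives $\Phi_t(x,v)\leq\Phi_t(0,v)$, whence $\Delta_vQ_3(x)\geq0$.

In particular, the fourth difference $\Delta_v\Delta_vQ_3$ vanishes for all $v$. The continuous function $Q_3$ is therefore a polynomial of degree at most three on every line. By interpolation in each coordinate it is a polynomial on $V$. Being homogeneous, it equals $\Gamma(x,x,x)$ for a symmetric trilinear form $\Gamma$, and
\begin{equation}
\label{eq:psd}
6\Gamma(x,v,v)=\Delta_vQ_3(x)\geq0\quad(x\in V^+,\ v\in V).
\end{equation}

{\em The product.} As in~\cite{AOU}, define $\langle x\circ y,z\rangle=\Gamma(x,y,z)$. This product is commutative and each $L_x$ is symmetric. On the span of a frame, polarisation shows that $\Gamma(\psi_i,\psi_j,\psi_k)$ is $1$ if $i=j=k$ and $0$ otherwise. Hence $\Gamma(\id,x,x)=\langle x,x\rangle$ for all $x$, so $\id$ is the unit.

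For $i\neq j$ the form $\Gamma(\psi_i,\cdot,\cdot)$ is positive semidefinite by~\eqref{eq:psd}, and it vanishes at $(\psi_j,\psi_j)$. So $\psi_j$ is in its kernel, that is, $\psi_i\circ\psi_j=0$. Then $\psi_i\circ\psi_i=\psi_i\circ\id=\psi_i$. The span of each frame is thus an associative subalgebra, and $x^2\circ x^2=x\circ(x\circ x^2)$ for all $x$. Differentiating this identity in $x$ gives
\begin{equation*}
4L_{x^2}L_x=L_{x^3}+L_xL_{x^2}+2L_x^3.
\end{equation*}
Subtracting the adjoint equation leaves $5[L_{x^2},L_x]=0$. So $V$ is a Euclidean Jordan algebra.

By the first step, $V^+$ is its cone of squares. A non-zero idempotent has coefficients $0$ and $1$ in a frame, so $u$ is at least $1$ on it. As $u(\psi_i)=1$, the $\psi_i$ are primitive. Frames are therefore Jordan frames, and the formulas for $u$ and $H$ follow.
\end{proof}

The next two lemmas show that the two entropies are spectral.

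\begin{lem}
\label{lem:dec}
If $H=\HD$ satisfies CONC and JOINT, it is spectral.
\end{lem}

\begin{proof}
{\em Preliminaries.} Concatenating decompositions gives $H(x+z)\leq H(x)+H(z)$. Together with CONC this implies
\begin{equation}
\label{eq:radial}
\lim_{\epsilon\downarrow0}H(x+\epsilon z)=H(x)\qquad(x,z\in V^+).
\end{equation}
If $x_k\to x$ and $z$ is interior, then $H(x_k)\geq H(x_k+\epsilon z)-H(\epsilon z)$. Letting $k\to\infty$ and then $\epsilon\downarrow0$ shows that $H$ is lower semicontinuous.

A normalised state of zero entropy is pure. Indeed, a mixed state $\omega$ lies in the relative interior of a face of positive dimension. The pure states $\psi_i$ in its decompositions lie on the relative boundary of that face, at distance at least some $\delta>0$ from $\omega$. This distance is at most $(1-p_i)\operatorname{diam}\St$, so the weights are bounded away from $1$. Since $\sum_i\eta(p_i)\geq-\ln\max_ip_i$, we get $H(\omega)>0$.

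{\em Every $\omega\in\St$ is a mixture of an orthogonal tuple.} Suppose the states in a decomposition obey a relation $\sum_ic_i\psi_i=0$. Then the weights $p_i+sc_i$ give decompositions for $s$ in a compact interval. Their entropy is concave in $s$, so one endpoint has fewer terms and no larger entropy. Hence $\dim V$ terms suffice in the infimum.

By compactness, $\omega=\sum_ip_i\psi_i$ with $H(\omega)=\sum_i\eta(p_i)$, where $p_i>0$ and the $\psi_i$ are limits of pure states. Lower semicontinuity gives $H(\sum_iq_i\psi_i)\leq\sum_i\eta(q_i)$ for all $q_i\geq0$, and in particular $H(\psi_i)=0$. The function
\begin{equation*}
q\mapsto\sum_i\eta(q_i)-H\Big(\sum_iq_i\psi_i\Big)=J(q_1\psi_1,q_2\psi_2,\dots)
\end{equation*}
is thus non-negative, and it is concave by JOINT. It vanishes at the interior point $p$ of the orthant, so it vanishes identically.

{\em Longest tuples.} Let $r$ be the largest length of an orthogonal tuple. It is finite since $H\leq\ln\dim V$ on $\St$. By the previous step $\max_{\St}H=\ln r$, and (with $\ln0=-\infty$)
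\begin{itemize}
\item[($*$)] every normalised state of entropy greater than $\ln(r-1)$ is a mixture of an orthogonal $r$-tuple.
\end{itemize}
Let $K$ be the set of sums of orthogonal $r$-tuples. Then $K/r$ is the set of maximisers of $H$ on $\St$. So $K$ is convex, and $H=0$ on $K$. The non-negative multiples of elements of $K-K$ form a subspace $N\subseteq\ker u$.

Every $x\in V$ is congruent modulo $N$ to a linear combination of an orthogonal $r$-tuple. For $x\in V^+$, take $\tau\in K$ and a small $t>0$. By~\eqref{eq:radial} and ($*$) we have $\tau+tx=\sum_ip_i\psi_i$, so $x\equiv\sum_it^{-1}(p_i-1)\psi_i$. This also shows that $c\tau-x$ is congruent to an element of $V^+$ for large $c$. Since $V=V^+-V^+$, any vector becomes congruent to an element of $V^+$ after adding a multiple of $\tau$, and the general case follows. It remains to show that $N=0$.

{\em $H$ is constant along $N$.} Let $v=\tau-\tau'$ with $\tau,\tau'\in K$. Then $\Phi(\tau,\tau')=0$, so~\eqref{eq:mono} gives $\Phi(z+\epsilon\tau,z+\epsilon\tau')=0$ for all $z\in V^+$ and $\epsilon>0$. Every interior point of $V^+$ is the midpoint of such a pair. Hence in the interior $H$ is affine on lines parallel to $v$.

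The slope is the same on all these lines. To see this, convolve $H$ with a smooth bump function of small support. The resulting Hessian is negative semidefinite and vanishes at $(v,v)$, so it annihilates $v$. The derivative along $v$ is therefore constant, and this survives as the support shrinks. By~\eqref{eq:radial}, $H(x+sv)=H(x)+s\mu$ with a fixed $\mu$ whenever both points lie in $V^+$. Taking $x=\tau'$ and $s=1$ gives $\mu=0$.

{\em $N=0$.} Both $H$ and $u$ now descend to the image of $V^+$ in $V/N$. There $H$ is spectral, and it inherits~\eqref{eq:scale}, CONC and JOINT. By Lemma~\ref{lem:rigid}, $V/N$ is a Euclidean Jordan algebra, and orthogonal $r$-tuples are mapped to Jordan frames.

Take an orthogonal $r$-tuple whose sum $\tau$ is in the relative interior of $K$. Let $\omega=\sum_ip_i\psi_i\in\St$ have distinct weights close to $1/r$, and put $c=\min_ip_i$. For small $v\in N$, the vector $\omega+v=(\omega-c\tau)+c(\tau+v/c)$ is a state with the same entropy as $\omega$. By ($*$) it equals $\sum_ip_i'\psi_i'$ for an orthogonal $r$-tuple.

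The two decompositions have the same image in $V/N$, and this image has distinct eigenvalues. After relabelling, therefore, $p_i'=p_i$ and $\psi_i'-\psi_i\in N$. Then $(\psi_i+\psi_i')/2$ has the same entropy as $\psi_i$, namely zero, so it is pure. Hence $\psi_i'=\psi_i$ and $v=0$.
\end{proof}

\begin{lem}
\label{lem:meas}
If all measurements are allowed and $H=\HM$ satisfies HOL, then $H$ is spectral. Every vector lies in the span of a frame that is measurable by a fine-grained measurement.
\end{lem}

\begin{proof}
Any two states are separated by a measurement $e$, and $H=(H-H_e)+H_e$. So $H$ is strictly concave on $\St$. We first show that every state has a support effect. We then use these effects to decompose observables, in the spirit of the spectral theory of~\cite{AlfsenShultz}. Inequalities between functionals, and their maxima, refer to $\St$.

{\em Optimal measurements.} Fix $\omega\in\St$. Suppose the non-zero effects of a fine-grained measurement obey a relation $\sum_ic_ie_i=0$. Then the effects $(1+sc_i)e_i$ form fine-grained measurements for $s$ in a compact interval, and their entropy at $\omega$ is concave in $s$. As before, $\dim V$ outcomes therefore suffice. A limit of a minimising sequence is a measurement $m$ with $H\leq H_m$ on $V^+$ and $H(\omega)=H_m(\omega)$.

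{\em Supports.} Let $g_\omega$ be the sum of those $m_i$ that vanish at $\omega$. Let $f$ be any effect with $f(\omega)=0$, let $e=(f,u-f)$, and let $\rho\in\St$. As $\epsilon\downarrow0$, HOL gives
\begin{align*}
H(\omega+\epsilon\rho)-H(\omega)&\geq H_e(\omega+\epsilon\rho)-H_e(\omega)+O(\epsilon)\\
&=\eta(\epsilon)f(\rho)+O(\epsilon).
\end{align*}
The choice of $m$ gives
\begin{align*}
H(\omega+\epsilon\rho)-H(\omega)&\leq H_m(\omega+\epsilon\rho)-H_m(\omega)\\
&=\eta(\epsilon)g_\omega(\rho)+O(\epsilon).
\end{align*}
Since $\eta(\epsilon)/\epsilon\to\infty$, we obtain $f\leq g_\omega$. So $g_\omega$ is the greatest effect vanishing at $\omega$. Equivalently, $s_\omega:=u-g_\omega$ is the least effect equal to $1$ at $\omega$.

{\em Atoms.} An {\em atom} is an effect with maximum $1$ on an extreme ray of the cone of positive functionals. If $e$ is an atom and $e(\psi)=1$, then $s_\psi\leq e$, so $s_\psi=e$ by extremality.

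Each $s_\omega$ dominates an atom. This is clear if $g_\omega=0$. Otherwise $\max g_\omega=1$, since $g_\omega$ is greatest. Choose $\omega'$ in the relative interior of the face $F=\{\rho\in\St:g_\omega(\rho)=1\}$. The functional $h=g_\omega-s_{\omega'}$ is non-negative. It vanishes at $\omega$ and at $\omega'$, hence also on $F$. If $h\neq0$, then $h/\max h\leq g_\omega$, so $h$ attains its maximum on $F$, a contradiction. Thus $h=0$, which means $s_\omega=g_{\omega'}$. Now write $s_\omega$ as a positive combination of atoms. Each of these vanishes at $\omega'$, so it is at most $g_{\omega'}=s_\omega$.

{\em Decomposing an observable.} Let $a_1$ be a linear functional that is strictly positive on $\St$. Given a non-zero $a_k\geq0$, let $\lambda_k$ be its maximum, attained at some $\omega$. Then $a_k\geq\lambda_ks_\omega\geq\lambda_ke_k$ for an atom $e_k$. Choose $\psi_k\in\St$ with $e_k(\psi_k)=1$, and set $a_{k+1}=a_k-\lambda_ke_k\geq0$.

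We have $a_{k+1}(\psi_k)=0$, so $e_l(\psi_k)=0$ for $l>k$. The $e_k$ are therefore linearly independent, and the process stops with $a_1=\sum_{k=1}^r\lambda_ke_k$.

Let $h$ be any effect vanishing at all the $\psi_k$. If $h+\sum_{l>k}e_l$ is an effect, then it is at most $g_{\psi_k}=u-e_k$, since it vanishes at $\psi_k$. By downward induction on $k$,
\begin{equation}
\label{eq:complete}
h+\sum_ke_k\leq u.
\end{equation}
With $h=0$ this gives $\sum_ke_k\leq u$, and so $e_l(\psi_k)=\delta_{lk}$. If $u-\sum_ke_k$ were non-zero, we could rescale it to an effect $h$ of maximum $1$ vanishing at all the $\psi_k$. At a state with $h=1$, Eq.~\eqref{eq:complete} would give $a_1=0$, contrary to strict positivity. So $e=(e_k)$ is a fine-grained measurement. By adding a multiple of $u$, every linear functional has such a decomposition, with real $\lambda_k$.

{\em Frames.} The function $H-H_e$ is non-positive, homogeneous and superadditive, and it vanishes at each $\psi_k$. Hence it vanishes on the cone they generate, and $(\psi_k)$ is orthogonal. The uniform mixture of the $\psi_k$ has entropy $\ln r$, while $H\leq H_e\leq\ln r$ on $\St$. This mixture is thus the unique maximiser of $H$. So neither $r$ nor $\id:=\sum_k\psi_k$ depends on the functional that was decomposed.

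Let $\omega$ be in the relative interior of $\St$. By concavity it maximises $H+a$ on $\St$ for some linear functional $a$. Decompose $a=\sum_k\lambda_ke_k$ and put $Z=\sum_k\exp\lambda_k$. On $\St$ we have $H+a\leq H_e+a\leq\ln Z$, with equality at $Z^{-1}\sum_k\exp(\lambda_k)\psi_k$. By strict concavity this state is $\omega$.

So every interior point of $V^+$ is a positive combination of one of these frames, and consequently $\id$ is interior. For any $x\in V$ and small $t>0$, the vector $\id+tx$ lies in the span of such a frame. Hence so does $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jordan}]
For $\HD$, combine Lemma~\ref{lem:dec} with case (A) of Lemma~\ref{lem:rigid}. For $\HM$, combine Lemma~\ref{lem:meas} with case (B).
\end{proof}

In the next three lemmas we assume (c), or (e) in an unrestricted theory, and $H$ is the corresponding entropy. By Lemma~\ref{lem:reduce}, Theorem~\ref{thm:jordan} applies to every system, composite or not.

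\begin{lem}
\label{lem:add}
$H(AB)\leq H(A)+H(B)$, with equality for product states.
\end{lem}

\begin{proof}
Under (c) the inequality is a case of SSA. Let $x$ and $y$ be normalised, and let $x=\sum_ip_i\psi_i$ with $\psi_i$ pure. Apply $H(X|AB)\leq H(X|A)$ to $\sum_ip_i[i]\otimes\psi_i\otimes y$. By~\eqref{eq:cq},
\begin{equation*}
H(x\otimes y)\geq H(x)+\sum_ip_iH(\psi_i\otimes y).
\end{equation*}
In particular $H(x\otimes y)\geq H(x)$. With the factors exchanged this gives $H(\psi_i\otimes y)\geq H(y)$, and hence $H(x\otimes y)\geq H(x)+H(y)$.

Under (e), decompose the two marginals in frames $(\psi_i)$ and $(\varphi_j)$ with fine-grained measurements $e$ and $f$, as in Lemma~\ref{lem:meas}. The measurement $e\otimes f$ is fine-grained. Indeed, if $0\leq g\leq e_i\otimes f_j$, extremality of $e_i$ gives $g(x\otimes y)=e_i(x)h(y)$ with $h$ linear and $0\leq h\leq f_j$. Then $h$ is a multiple of $f_j$. So $H\leq H_{e\otimes f}$, and the inequality follows from the one for the Shannon entropy. The function $H-H_{e\otimes f}$ vanishes at each $\psi_i\otimes\varphi_j$. By HOL it vanishes on their mixtures, which gives equality for product states.
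\end{proof}

\begin{lem}
\label{lem:prod}
We have $\id_{AB}=\id_A\otimes\id_B$, and tensor products of Jordan frames are Jordan frames. Moreover $L_{a\otimes\id}=L_a\otimes\mathrm{id}$ and $L_{\id\otimes b}=\mathrm{id}\otimes L_b$.
\end{lem}

\begin{proof}
Let $j_A:V_A\to V_{AB}$ and $j_B:V_B\to V_{AB}$ be the adjoints of the marginal maps. They send units to units, because taking a marginal preserves the trace. The gradient of $\tr x^k$ is $kx^{k-1}$. Expanding $\eta$ in a power series about a large positive number then shows that $H$ has gradient $-\ln x-\id$ at every interior point $x$.

Let $x$ and $y$ be normalised interior states. Then $x\otimes y$ is interior, since it dominates a positive multiple of every product state, and these span $V_{AB}$. By Lemma~\ref{lem:add}, $H(A)+H(B)-H(AB)$ attains its minimum over $\St_{AB}$ at $x\otimes y$. Its gradient there is a multiple of the unit, so
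\begin{equation*}
\ln(x\otimes y)=j_A\ln x+j_B\ln y+c\,\id_{AB}.
\end{equation*}
Taking the inner product with $x\otimes y$ and using Lemma~\ref{lem:add} gives $c=0$. The identity survives rescaling of $x$ and $y$. Hence for all $a\in V_A$, $b\in V_B$ and $t\in\mathbb{R}$,
\begin{equation}
\label{eq:exp}
\exp\big(t(j_Aa+j_Bb)\big)=\exp(ta)\otimes\exp(tb).
\end{equation}
Orders zero and one in $t$ give $\id_{AB}=\id\otimes\id$, $j_Aa=a\otimes\id$ and $j_Bb=\id\otimes b$.

Given Jordan frames $(\psi_i)$ and $(\varphi_j)$, choose $a=\sum_i\lambda_i\psi_i$ and $b=\sum_j\mu_j\varphi_j$ with all $\lambda_i+\mu_j$ distinct. Comparing powers of $t$ in~\eqref{eq:exp} gives, for every polynomial $P$,
\begin{equation*}
P(a\otimes\id+\id\otimes b)=\sum_{i,j}P(\lambda_i+\mu_j)\,\psi_i\otimes\varphi_j.
\end{equation*}
By Lagrange interpolation, the $\psi_i\otimes\varphi_j$ are idempotents with pairwise products zero. They have trace $1$ and sum to the unit, so they form a Jordan frame.

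For arbitrary $a$ and $b$, the elements $a\otimes\id$ and $\id\otimes b$ thus lie in the span of one Jordan frame. So $(a\otimes\id)^2=a^2\otimes\id$ and $(a\otimes\id)\circ(\id\otimes b)=a\otimes b$. Also $L_{a\otimes\id}$ commutes with $L_{\id\otimes b}$, as the multiplication operators of a Jordan frame commute~\cite{FK}. Therefore
\begin{equation*}
L_{a\otimes\id}(a'\otimes b)=L_{\id\otimes b}L_{a\otimes\id}(a'\otimes\id)=(a\circ a')\otimes b,
\end{equation*}
and likewise for the second factor.
\end{proof}

Local tomography is known to select the complex Jordan algebras under various assumptions on composites~\cite{HO,BW,BUW,AOU}. We verify that Lemma~\ref{lem:prod} is enough, by the comparison of rank and dimension used for example in~\cite{BUW}.

We need the following facts from~\cite{FK}. A Euclidean Jordan algebra is a direct sum of simple ideals. A Jordan frame $(\psi_i)$ splits it into Peirce spaces $V_{ij}$, $i\leq j$, on which $L_{\psi_k}$ acts as $(\delta_{ki}+\delta_{kj})/2$. For $i\neq j$, the space $V_{ij}$ is non-zero exactly when $\psi_i$ and $\psi_j$ lie in the same simple ideal. In a simple algebra of rank $r\geq2$ these spaces have a common dimension $d$, and the algebra has dimension $r+dr(r-1)/2$. If $r=1$ or $d=2$, it is the algebra $\Herm(r)$ of complex Hermitian $r\times r$ matrices.

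\begin{lem}
\label{lem:complex}
If $W\subseteq V_A$ and $W'\subseteq V_B$ are simple ideals, then $W\otimes W'$ is a simple ideal of $V_{AB}$. Every simple ideal of every system is isomorphic to some $\Herm(r)$.
\end{lem}

\begin{proof}
Let $c$ be the unit of $W$. By Lemma~\ref{lem:prod}, multiplication by the idempotent $c\otimes\id$ is the projection onto $W\otimes V_B$. It has no eigenvalue $1/2$, so by the facts above its range is a sum of simple ideals. The same holds for $V_A\otimes W'$. Their intersection $W\otimes W'$ is thus an ideal.

Take Jordan frames $(\psi_i)$ of $W$ and $(\varphi_j)$ of $W'$. For $i\neq k$, the Peirce space of $\psi_i\otimes\varphi_j$ and $\psi_k\otimes\varphi_j$ is the joint eigenspace on which $L_{\psi_i\otimes\id}=L_{\psi_k\otimes\id}=1/2$ and $L_{\id\otimes\varphi_j}=1$. By Lemma~\ref{lem:prod} this is $W_{ik}\otimes\varphi_j$, which is non-zero. The same holds with the factors exchanged. So all the $\psi_i\otimes\varphi_j$ lie in one simple ideal, and $W\otimes W'$ is simple.

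Now take two copies of $A$, and let $W$ have rank $r\geq2$ and Peirce dimension $d$. We have just seen that $W\otimes W$ is simple, of rank $r^2$, with the same $d$. Counting dimensions,
\begin{equation*}
\Big(r+\frac{d\,r(r-1)}{2}\Big)^2=r^2+\frac{d\,r^2(r^2-1)}{2}.
\end{equation*}
This simplifies to $d(d-2)(r-1)^2=0$, so $d=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (b) includes (c), and (d) includes (e).

{\em (c) or (e) implies (a).} If every simple ideal has rank one, all systems are classical and the claim follows from Lemma~\ref{lem:prod}. Otherwise fix once and for all a reference system $A_0$, a simple ideal $W_0$ of it of rank $r_0\geq2$, and an identification of $W_0$ with $\Herm(r_0)$. By Lemma~\ref{lem:complex} we can also identify each simple ideal of each system with some $\Herm(r)$. We will adjust these latter identifications by transpositions.

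Let $W_k=\Herm(r_k)$ be a simple ideal of $V_{A_k}$ for $k=1,\dots,n$. By Lemma~\ref{lem:complex}, $W=W_0\otimes\dots\otimes W_n$ is a simple ideal of $V_{A_0\dots A_n}$, so we may identify it with some $\Herm(R)$. Let $\iota_k:W_k\to W$ insert the units of the other ideals in the remaining factors. By Lemma~\ref{lem:prod} it is a unital Jordan homomorphism, which we extend complex-linearly to $M_{r_k}(\mathbb{C})\to M_R(\mathbb{C})$.

For Hermitian $a_k$, the matrices $\iota_0(a_0),\dots,\iota_n(a_n)$ are diagonal in a common product frame. They therefore commute, and their matrix product is the element $a_0\otimes\dots\otimes a_n$ of $W$. So the ranges of the $\iota_k$ commute with one another and together generate $M_R(\mathbb{C})$.

We use a theorem of St{\o}rmer~\cite{Stormer}. For a Jordan $*$-homomorphism $\iota$ from a $C^*$-algebra to operators on a Hilbert space, the von Neumann algebra generated by the range contains a central projection $E$ such that $E\iota$ is multiplicative and $(1-E)\iota$ reverses products. For $\iota_k$ this projection commutes with all the ranges, so it is $0$ or $1$. Thus each $\iota_k$ preserves or reverses products. Transposing the identification of $W$ if necessary, we may assume that $\iota_0$ preserves them.

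It follows that the Jordan product on $W$ becomes the standard one of $M_{r_0}(\mathbb{C})\otimes\dots\otimes M_{r_n}(\mathbb{C})$ once we transpose those factors $k\geq1$ for which $\iota_k$ is not multiplicative. When $r_k\geq2$, the need for this transposition can be read off from the subalgebra $W_0\otimes W_k$, because a partial transposition then changes the positive cone. By Lemma~\ref{lem:prod}, this subalgebra carries the product of the system $A_0A_k$. So the need depends on $W_k$ alone, and not on the other members of the list.

We absorb the transposition into the identification of $W_k$. The product on $W$ is then standard for every list of ideals, and so is the product on $W_1\otimes\dots\otimes W_n$. Summing over simple ideals defines the maps $\theta_A$. Their tensor products are Jordan isomorphisms, so they preserve the trace and the cone of squares. This is Definition~\ref{def:quantum}.

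{\em (a) implies (b), and (d) if the theory is unrestricted.} Under (a), $\HD$ is the von Neumann entropy, and so is $\HM$ if all measurements are allowed~\cite{SW,Barnum}. Allowed transformations are completely positive. For classical systems this follows from positivity. If some system is non-classical, its copies provide ancillas with arbitrarily large matrix blocks, and allowed transformations remain positive in their presence. DPI is now the data processing inequality of quantum theory~\cite{NC}.

Finally, (a) gives Eq.~\eqref{eq:born}, since a linear functional that is non-negative on all density matrices is represented by a positive operator.
\end{proof}

\end{document}
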